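\documentclass{amsproc}
\usepackage{amssymb,amsmath,euscript,hyperref}
\allowdisplaybreaks

\newcommand{\bfF}{\mathbf{F}}
\newcommand{\bfH}{\mathbf{H}}
\newcommand{\BQ}{\mathbf{Q}}
\newcommand{\BR}{\mathbf{R}}
\newcommand{\BC}{\mathbf{C}}
\newcommand{\BZ}{\mathbf{Z}}
\newcommand{\SO}{\mathcal{O}}
\newcommand{\RU}{\mathrm{U}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\RM}{\mathrm{M}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\nd}{\mathrm{d}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\ve}{\varepsilon}
\newcommand{\lle}{\preccurlyeq}
\newcommand{\gge}{\succcurlyeq}
\newcommand{\ES}{\EuScript{S}}
\newcommand{\ET}{\EuScript{T}}
\newcommand{\EF}{\EuScript{F}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\fm}{\mathfrak{m}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
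\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title{On Quantum Ergodic Restriction for Hilbert Cusp Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\bfF$ be a totally real field of degree $d \geqslant 1$ and narrow class number one, and let $H_k$ be the orthonormal basis of Hecke cusp forms over $\bfF$ of level one and parallel weight $k$. For every probability measure $\sigma$ on a fixed compact set which gives mass at most $k^{-\delta}$ to each ball of radius $k^{-1/2}$, we prove that
\[
\frac 1 {|H_k|} \sum_{f \in H_k} \bigg| \int N(y)^k |f(z)|^2 \nd \sigma (z) - 1 \bigg|^2 \ll k^{-\eta}, \qquad \eta = \eta (d, \delta) > 0 .
\]
It follows that, in each individual weight, almost all forms equidistribute on any given submanifold or Frostman measure of positive dimension, and in any given ball of radius $k^{-1/2+\ve}$. For $\bfF = \BQ$, this proves the geodesic and horocycle conjectures of Young for almost all holomorphic forms of each large weight.
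\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\bfF$ be a totally real number field of degree $d$ and narrow class number one, with ring of integers $\SO$. The case $\bfF = \BQ$ is included. Let $\bfH$ be the upper half-plane, and let $\mu$ be the invariant measure on $\bfH^d$ for which $\SL_2(\SO) \backslash \bfH^d$ has volume $1$.

For even $k$, let $H_k$ be an orthogonal basis of Hecke eigenforms in the space of cusp forms of weight $(k, \dots, k)$ for $\SL_2 (\SO)$, so that $|H_k| \asymp k^d$. We attach to $f \in H_k$ its mass density
\[
\rho_f (z) = (y_1 \cdots y_d)^k |f(z)|^2, \qquad \int_{\SL_2(\SO) \backslash \bfH^d} \rho_f \, \nd \mu = 1 .
\]

In 2010, Holowinsky and Soundararajan \cite{HS} proved for $\bfF = \BQ$ that $\rho_f \mu \to \mu$ as $k \to \infty$. Marshall \cite{Marshall} and Nelson \cite{Nelson-Hilbert} extended this to Hilbert cusp forms. The restriction problem asks whether also $\rho_f \sigma \to \sigma$ when $\sigma$ is a singular measure, such as the volume on a submanifold.

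In 2013, Toth and Zelditch \cite{TZ} and Dyatlov and Zworski \cite{DZ} obtained theorems of this kind for almost all Laplace eigenfunctions on a manifold with ergodic geodesic flow. Their results concern hypersurfaces.

In 2016, Young \cite[Conjectures 1.1, 1.4]{Young} conjectured for $\bfF = \BQ$ that $\rho_f$ equidistributes along the vertical geodesic and along closed horocycles. He also raised the problem for shrinking balls; see \cite{LMR} for small-scale results on holomorphic forms. Zenz \cite{Zenz} computed the variance on the vertical geodesic on average over $K < k \leqslant 2K$, and deduced the geodesic conjecture for almost all forms in this family.

Recently, Sun and Zhang \cite{SZ1} shortened the range of weights to an interval of length $K^{9/10}$, and in \cite{SZ2} they treated Maass forms on the same geodesic in short spectral windows. In the level aspect, where the densities have locally bounded derivatives, Guo and Peng \cite{GP} proved equidistribution against arbitrary compactly supported measures. In the weight aspect, $\rho_f$ oscillates at the Planck scale $k^{-1/2}$, and we know of no equidistribution result for a general curve, or for a submanifold of codimension at least $2$, even with an average over $k$.

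In this paper, we solve the restriction problem for almost all forms of a single weight. The only condition on the measure is that it should not concentrate at the Planck scale.

\begin{theorem}\label{thm: main}
Let $\delta > 0$. There is $\eta = \eta (d, \delta) > 0$ with the following property. If $\Omega \subset \bfH^d$ is compact and $\sigma$ is a probability measure on $\Omega$ such that
\begin{equation}\label{1eq: hypothesis}
\sigma \big( B (z, k^{-1/2}) \big) \leqslant k^{-\delta} \quad \text{for all } z \in \bfH^d,
\end{equation}
then
\begin{equation}\label{1eq: main}
\sum_{f \in H_k} \bigg| \int \rho_f \, \nd \sigma - 1 \bigg|^2 \ll_{\bfF, \Omega, \delta} k^{d - \eta} .
\end{equation}
\end{theorem}

\begin{remark}
The measure may vary with $k$. For example, it may be the normalized volume on any ball in $\Omega$ of radius at least $k^{-1/2+\delta}$. This range is optimal up to the factor $k^{\delta}$. Indeed, for $\bfF = \BQ$ and $k \equiv 2 \, (\mathrm{mod}\, 4)$, formula \eqref{2eq: pre-trace} with $n = 1$ shows that the mean of $\rho_f$ over $H_k$ is $o(1)$ throughout a ball of radius $o (k^{-1/2})$ about $i$.
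\end{remark}

\begin{remark}
Our $\eta$ is small, and we do not compute it. In the special case treated in \cite{Zenz,SZ1}, the average over $k$ gives the true order of the variance, which we do not obtain.
\end{remark}

\begin{remark}
The proof starts from the method of Khayutin and Steiner \cite{KS}, who realize $\sum_f \rho_f(z)^2$, with weights, as the Petersson norm of a theta series built from the Bergman kernel. Theta lifts had been applied to quantum variance by Nelson \cite{Nelson-QV}. From Khayutin, Nelson, and Steiner \cite{KNS} we take the idea of splitting off the trace of a matrix and then using the divisor bound and the geometry of numbers. With absolute values, these steps give $O(k^{d+\ve})$ in \eqref{1eq: main}. The saving comes from the oscillation of the kernel, in two stages:
\begin{itemize}
\item[(1)] the product of two kernels collapses to a single bilinear phase (see \eqref{5eq: product formula});
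\item[(2)] bilinear forms with this phase exhibit cancellation even over sets of only $k^{\ve}$ well-spread points (Lemma \ref{lem: bilinear}). Here we take a high power and expand in Taylor series, as in Vinogradov's method, and we select the length of the expansion by pigeonholing over scales.
\end{itemize}
\end{remark}

\subsection*{Equidistribution of Mass and Zeros on Thin Sets}

The following applies to the volume on a compact piece of any submanifold of positive dimension, and equally to fractal measures.

\begin{coro}\label{cor: QER}
Let $\sigma$ be a compactly supported probability measure on $\bfH^d$ with $\sigma (B(z,r)) \ll r^{s}$ for some $s > 0$. There are $\eta' > 0$ and subsets $H_k' \subset H_k$, with $|H_k \smallsetminus H_k'| \ll k^{d-\eta'}$, such that
\[
\int \psi \rho_f \, \nd \sigma = \int \psi \, \nd \sigma + O_{\psi} (k^{-\eta'})
\]
for all $f \in H_k'$ and all Lipschitz functions $\psi$.
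\end{coro}

\begin{proof}
Let $\eta = \eta (d, s/3)$. Partition the support of $\sigma$ into $O(k^{\eta/4})$ Borel sets $E$ of diameter $O (k^{-\eta/8d})$. For large $k$, Theorem \ref{thm: main} applies both to $\sigma$ and to $(\sigma + \sigma|_E)/(1+\sigma(E))$. Hence $\int_E \rho_f \nd \sigma - \sigma (E)$ has mean square $O (k^{-\eta})$ over $H_k$, and
\[
\sum_E \bigg| \int_E \rho_f \, \nd \sigma - \sigma (E) \bigg|
\]
has mean $O (k^{-\eta/4})$. Let $H_k'$ consist of those $f$ for which this sum is at most $k^{-\eta/8}$, and take $\eta' = \eta/8d$.
\end{proof}

The argument of Shiffman--Zelditch \cite{ShZ} and Rudnick \cite{Rudnick} now locates the zeros of $f$ on an arbitrary complex curve.

\begin{coro}
Let $\phi$ be a holomorphic embedding of a neighborhood of the closed unit disc into $\bfH^d$. There are subsets $H_k'$ of the same size as above such that, for $f \in H_k'$ and $k \to \infty$,
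\[
\frac {4\pi} {k} \, \mathrm{div} (f \circ \phi) \to \phi^* \bigg( \sum_{v=1}^{d} \frac {\nd x_v \wedge \nd y_v} {y_v^2} \bigg)
\]
as distributions on the open disc.
\end{coro}

\begin{proof}
Apply Corollary \ref{cor: QER} to the image under $\phi$ of the normalized area. Put $u_f = (2/k) \log |f \circ \phi|$ and $u = - \log (y_1 \cdots y_d) \circ \phi$, so that $u_f - u = k^{-1} \log \rho_f \circ \phi$. By \eqref{2eq: pre-trace} we have $\rho_f \circ \phi \ll k^d$, whence $u_f \leqslant u + o(1)$. By Corollary \ref{cor: QER}, $\sup (u_f - u) \geqslant - o(1)$ on each closed subdisc. The compactness theorem for subharmonic functions \cite[Theorem 4.1.9]{Hormander} shows that every subsequence has an $L^1_{\mathrm{loc}}$ limit point $u' \leqslant u$, which is subharmonic and equals $u$ on a dense set. Upper semicontinuity forces $u' = u$. It remains to take Laplacians.
\end{proof}

\subsection*{Notation}
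The symbols $O$, $\ll$, and $\asymp$ have their usual meanings. Implied constants may depend on $\bfF$, $\Omega$, $\delta$, and $\ve$, while an exponent written $O(1)$ depends only on $d$ and $\delta$. The letter $\ve$ denotes a positive number as small as we please, not always the same one. A quantity is negligible if it is $O_A(k^{-A})$ for every $A$. We assume, as we may, that $k$ is large and $\delta \leqslant 1/2$.

\section{Preliminaries}

\subsection{Basic Notation}
We regard $\bfF$ as a subset of $\BR^d$, with coordinates $\xi_v$, $1 \leqslant v \leqslant d$. Operations on $\BR^d$ are performed coordinatewise, and
\[
N(\xi) = \prod_v \xi_v, \qquad \Tr (\xi) = \sum_v \xi_v, \qquad |\xi| = \max_v |\xi_v| .
\]
Let $\SO^+$ be the set of totally positive integers and $\RU$ the unit group. The \emph{divisor bound} will mean the fact that a non-zero $n \in \SO$ with $|n| \leqslant k^{O(1)}$ has $O(k^{\ve})$ divisors $r \in \SO$ with $|r| \leqslant k^{O(1)}$.

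By reduction theory \cite[Chapter I]{Freitag}, $\SL_2(\SO)$ has a fundamental domain $\EF$ on which $|x| \ll 1$ and $y_v \asymp N(y)^{1/d} \gg 1$. Put $\EF_Y = \{ z \in \EF : N(y) \leqslant Y \}$. Then $\mu (\EF_Y) = 1 - O(1/Y)$.

\subsection{Fourier Coefficients}
Let $\mathfrak{d}$ be a totally positive generator of the different. Each $f \in H_k$ is a multiple of
\[
f^{\natural} (z) = c_k \sum_{n \in \SO^+} \lambda_f (n) N(n)^{(k-1)/2} e^{2 \pi i \Tr (n z / \mathfrak{d})}, \qquad c_k^2 = \frac {((4\pi)^d / N(\mathfrak{d}))^{k-1}} {\Gamma (k)^d} .
\]
The Hecke eigenvalue $\lambda_f(n)$ depends only on $n \in \SO^+/\RU^2$, and $\lambda_f (n) \ll N(n)^{\ve}$ by Deligne and Blasius \cite{Blasius}. The Rankin--Selberg method and the bound of Hoffstein and Lockhart (\cite{HL}, \cite[Lemma 3]{BH}) give
\begin{equation}\label{2eq: HL}
\| f^{\natural} \|^2 \asymp L (1, \mathrm{Ad} f) \gg k^{-\ve} .
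\end{equation}

\begin{lem}\label{lem: Siegel}
For any complex numbers $b_f$ we have
\begin{equation}\label{2eq: reverse}
\sum_{f \in H_k} |b_f|^2 \ll k^{\ve - d} \sum_{\substack{n \in \SO^+/\RU^2 \\ N(n) \leqslant k^{d+\ve}}} \bigg| \sum_{f \in H_k} b_f \lambda_f (n) \bigg|^2 .
\end{equation}
Moreover, for $f \in H_k$ and $1 \leqslant Y \leqslant k$,
\begin{equation}\label{2eq: cusp}
\int_{\EF \smallsetminus \EF_Y} \rho_f \, \nd \mu \ll \frac {k^{\ve}} Y .
\end{equation}
\end{lem}

\begin{proof}
Put $g = \sum b_f f^{\natural}$ and $G(n) = \sum b_f \lambda_f(n)$. For $Y > 0$, enlarge $\EF \smallsetminus \EF_Y$ to the quotient of $\{ N(y) > Y \}$ by the stabilizer of $\infty$. Apply Parseval in $x$, unfold the units, and substitute $u = 4\pi n y/\mathfrak{d}$. This yields
\[
\int_{\EF \smallsetminus \EF_Y} N(y)^k |g|^2 \nd \mu \ll \sum_{n \in \SO^+/\RU^2} \frac {|G(n)|^2} {\Gamma(k)^d} \int_{N(u) \gg Y N(n)} N(u)^{k-2} e^{-\Tr (u)} \nd u .
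\]
The $u$-integral is $\ll_A \Gamma (k-1+A)^d (Y N(n))^{-A}$ for each $A \geqslant 0$. So the right side is
\[
\ll_A k^{-d} \sum_{n \in \SO^+/\RU^2} |G(n)|^2 \bigg( 1 + \frac {Y N(n)} {k^d} \bigg)^{-A} .
\]
For $g = f^{\natural}$, this and \eqref{2eq: HL} give \eqref{2eq: cusp}. For \eqref{2eq: reverse}, let $Y$ be a constant so small that $\EF_Y$ is empty. The left side is then $\gg k^{-\ve} \sum |b_f|^2$ by \eqref{2eq: HL}, and the terms with $N(n) > k^{d+\ve}$ contribute a negligible multiple of $\sum |b_f|^2$ by Cauchy--Schwarz.
\end{proof}

\subsection{Complex Coordinates for Matrices}
A real matrix $\gamma = \big( \begin{smallmatrix} a & b \\ c & e \end{smallmatrix} \big)$ acts on $\BR^2 = \BC$ by $\zeta \mapsto A \zeta + B \bar{\zeta}$, where
\[
A = \frac {a+e + i (c-b)} 2, \qquad B = \frac {a-e + i(b+c)} 2 .
\]
We call $(A, B)$ its \emph{coordinates}. The determinant is $|A|^2 - |B|^2$, the adjugate $\gamma^*$ has coordinates $(\bar{A}, - B)$, and products are given by
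\begin{equation}\label{2eq: product}
(A, B) (A', B') = (A A' + B \bar{B}', \, A B' + B \bar{A}') .
\end{equation}
If $\det \gamma > 0$, then
\begin{equation}\label{2eq: distance}
\tanh \big( \dist (\gamma i, i) / 2 \big) = |B| / |A| .
\end{equation}
For $z = x + iy$, set $g_z = y^{-1/2} \big( \begin{smallmatrix} y & x \\ 0 & 1 \end{smallmatrix} \big)$. All these notions extend coordinatewise to $\RM_2 (\BR)^d$ and $\bfH^d$.

\subsection{The Pre-trace Formula}
Apply the $n$-th Hecke operator to the Bergman kernel (see \cite[Chapter II]{Freitag}), and restrict to the diagonal. For $k \geqslant 4$ and $n \in \SO^+$, the result is
\begin{equation}\label{2eq: pre-trace}
\sum_{f \in H_k} \lambda_f (n) \rho_f (z) = \frac {C_k} {\sqrt{N(n)}} \sum_{\substack{\gamma \in \RM_2(\SO) \\ \det \gamma = n}} \kappa (\gamma, z), \qquad \kappa (\gamma, z) = \prod_v \bigg( \frac {\sqrt{n_v}} {A_v} \bigg)^k .
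\end{equation}
Here $(A, B)$ are the coordinates of $g_z^{-1} \gamma g_z$, and $C_k/(k-1)^d$ is a positive constant depending only on $\bfF$.

\section{Initial Reductions}

Let $Y = k^{c_0}$, where $c_0 > 0$ is sufficiently small in terms of $d$ and $\delta$. None of the other exponents below will depend on $c_0$. We abbreviate
\[
X \ll k^{\ve} Y^{O(1)} X' \quad \text{to} \quad X \lle X' .
\]

\begin{defn}
Let $\Omega_Y$ be the set of $z \in \bfH^d$ with $|x|, |y|, |1/y| \leqslant Y^2$. A probability measure on $\Omega_Y$ is \emph{admissible} if it satisfies \eqref{1eq: hypothesis}.
\end{defn}

The measure $\sigma$ of Theorem \ref{thm: main} is admissible, and so is $\sigma_0 = \mu|_{\EF_Y} / \mu (\EF_Y)$.

\subsection{Application of the Pre-trace Formula}
Put $b_f = \int \rho_f \nd \sigma - \int \rho_f \nd \sigma_0$. By \eqref{2eq: cusp}, the second integral is $1 + O (k^{\ve}/Y)$. We insert these $b_f$ in \eqref{2eq: reverse} and evaluate the inner sum by \eqref{2eq: pre-trace}. The scalar matrices cancel, because their contribution does not depend on $z$. Hence
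\begin{equation}\label{3eq: variance}
\frac 1 {k^d} \sum_{f \in H_k} \bigg| \int \rho_f \, \nd \sigma - 1 \bigg|^2 \ll k^{\ve} \big( \ES (\sigma) + \ES (\sigma_0) + Y^{-2} \big),
\end{equation}
where
\[
\ES (\sigma) = \sum_{\substack{n \in \SO^+/\RU^2 \\ N(n) \leqslant k^{d+\ve}}} \frac 1 {N(n)} \bigg| \int \sum_{\substack{\det \gamma = n \\ \gamma \text{ non-scalar}}} \kappa (\gamma, z) \, \nd \sigma (z) \bigg|^2 .
\]

\begin{proposition}\label{prop: S}
There is $\eta_0 = \eta_0 (d, \delta) > 0$ such that $\ES (\sigma) \lle k^{-\eta_0}$ for every admissible $\sigma$.
\end{proposition}

Theorem \ref{thm: main} follows from \eqref{3eq: variance} and Proposition \ref{prop: S} once $c_0$ is small enough. From now on, $\sigma$ is an arbitrary admissible measure.

\subsection{Separation of the Trace}
Choose representatives $n$ with $n_v \asymp N(n)^{1/d}$, and split $\ES(\sigma)$ into $O(\log k)$ sums $\ES_M$ in which
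\[
n_v \asymp M^2, \qquad 1 \leqslant M \leqslant k^{1/2+\ve} .
\]
Let $L$ be the $\SO$-module of matrices $\big( \begin{smallmatrix} u & 2b \\ 2c & -u \end{smallmatrix} \big)$ with $u, b, c \in \SO$. The matrices $\gamma \in \RM_2(\SO)$ of determinant $n$ are exactly
\[
\gamma = (t + Q)/2, \qquad t \in \SO, \quad Q \in L, \quad t^2 + \det Q = 4n,
\]
since $t^2 \equiv u^2 \, (\mathrm{mod}\, 4)$ implies $t \equiv u \, (\mathrm{mod}\, 2)$. Write $(i m, \beta)$ for the coordinates of $g_z^{-1} Q g_z$, so that $m \in \BR^d$ and $\beta \in \BC^d$. Put $D = \det Q$. Then
\begin{equation}\label{3eq: kappa}
D_v = m_v^2 - |\beta_v|^2, \qquad \kappa (\gamma, z) = \prod_v \bigg( \frac {\sqrt{t_v^2 + D_v}} {t_v + i m_v} \bigg)^k ,
\end{equation}
and $|\kappa (\gamma, z)| = \prod_v (1 + |\beta_v|^2/4n_v)^{-k/2}$.

For given $n$, the number of $\gamma$ with $|\beta| \leqslant X$ is $\lle (M+X)^{4d}$. So the terms with $|\beta| > k^{\ve} M/\sqrt{k}$ are negligible in total. In the other terms $|t|, |m| \ll M$. Thus we may confine $Q$ to the tube
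\[
\ET_z = \big\{ Q \in L \smallsetminus \{0\} : |m| \leqslant k^{\ve} M, \ |\beta| \leqslant k^{\ve} M / \sqrt{k} \big\} .
\]
Define
\[
\alpha_0 (D) = \int \# \{ Q \in \ET_z : \det Q = D \} \, \nd \sigma (z) .
\]

\begin{lem}\label{lem: trivial}
{\rm (1)} Let $z \in \Omega_Y$. The number of $Q \in \ET_z$ for which $m$ lies in a given box with sides $X_1, \dots, X_d$ is $\lle \prod_v (1 + X_v)$. Moreover,
\[
\alpha_0 (D) \lle 1, \qquad \sum_D \alpha_0 (D) \lle M^d .
\]

{\rm (2)} If $0 \leqslant \alpha \leqslant \alpha_0$ and $1 \leqslant X \leqslant k$, then
\[
\sum_{\substack{t^2 + D = t'^2 + D' \\ |t|, |t'| \leqslant X}} \alpha (D) \alpha (D') \lle (X + M)^d \sum_D \alpha (D) .
\]
\end{lem}

\begin{proof}
On $\ET_z$ we have $|\beta| \lle 1$. So if two elements have $m$ in the same unit cube, their difference has entries $\lle 1$, which leaves $\lle 1$ possibilities. This proves the first assertion. The other two in (1) follow, in view of
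\begin{equation}\label{3eq: m and D}
\big| |m_v| - \sqrt{\max \{ D_v, 0 \}} \big| \leqslant |\beta_v| \lle 1 .
\end{equation}
In (2), the terms with $D = D'$ have $t = \pm t'$ and contribute $\ll X^d \sum \alpha(D)^2$. If $D \neq D'$, then $(t-t')(t+t') = D'-D$ has $O(k^{\ve})$ solutions by the divisor bound, so these terms contribute $\ll k^{\ve} (\sum \alpha (D))^2$. Now use (1).
\end{proof}

\subsection{The Generic Part}
Let $1 \leqslant Z \leqslant k^{1/8}$. Call $Q \in \ET_z$ \emph{generic} if $|m_v| > \sqrt{k}/Z^2$ for all $v$. In this case $k/Z^4 \ll D_v \lle k$. Fix signs $s \in \{\pm 1\}^d$, and let $\ET_z^s$ be the set of generic $Q$ with $s_v m_v > 0$ for all $v$. Define $\alpha_s (D)$ like $\alpha_0 (D)$, with $\ET_z^s$ in place of $\ET_z$.

Let $V : \BR^d \to [0,1]$ be smooth, equal to $1$ for $|t| \leqslant k^{1/2+2\ve}$, and supported on $|t| \lle \sqrt{k}$, with gradient $O (1/\sqrt{k})$. For $t \in \BR^d$ put
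\[
a (t, D) = V(t) \int \sum_{\substack{Q \in \ET_z^s \\ \det Q = D}} \prod_v \bigg( \frac {t_v + i s_v \sqrt{D_v}} {t_v + i m_v} \bigg)^k \nd \sigma (z) .
\]
Each factor in the product has modulus at most $1$. Since $m_v - s_v \sqrt{D_v} \lle Z^2/\sqrt{k}$, its logarithmic derivative is
\[
\frac {i k (m_v - s_v \sqrt{D_v})} {(t_v + i s_v \sqrt{D_v}) (t_v + i m_v)} \lle \frac {Z^6} {\sqrt{k}} .
\]
Therefore
\begin{equation}\label{3eq: bounds for a}
|a (t, D)| \leqslant \alpha_s (D), \qquad \nabla_t \, a (t, D) \lle \alpha_s (D) Z^6 / \sqrt{k} .
\end{equation}
Write $\theta_v = \arg (t_v + i \sqrt{D_v}) \in (0, \pi)$. By \eqref{3eq: kappa} and positivity, the part of $\ES_M$ in which $Q$ is confined to $\ET_z^s$ is $\ll (\sqrt{k}/M)^{2d} \ES^s$, where
\begin{equation}\label{3eq: generic sum}
\ES^s = \frac 1 {k^d} \sum_{n \in \SO} \bigg| \sum_{t^2 + D = n} a (t, D) \exp \Big( \! - i k \sum_v s_v \theta_v \Big) \bigg|^2 .
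\end{equation}

\subsection{Reductions}
Set $\delta_1 = \delta / 8 d^2$. Four lemmas remain to be proved. The hypothesis \eqref{1eq: hypothesis} enters only through the first two.

\begin{lem}\label{lem: thin}
We have $\sum_D \alpha_0 (D) \lle M^d ( k^{-\delta_1} + M/\sqrt{k} )$.
\end{lem}

\begin{lem}\label{lem: pairs}
We have $\sum_D \alpha_s (D)^2 \lle Z^{O(1)} k^{d/2 - \delta_1}$.
\end{lem}

\begin{defn}\label{def: cells}
Let $\nu = \delta_1/d$, and let $q$ be the power of $2$ with $k^{\nu} \leqslant q < 2 k^{\nu}$. A \emph{cell} is a half-open dyadic cube in $\BR^d$ of side $1/q$. For a complex measure $\mathfrak{a}$, with total variation measure $|\mathfrak{a}|$, put
\[
\| \mathfrak{a} \|^2 = \sum_{\text{cells } I} |\mathfrak{a}| (I)^2 .
\]
\end{defn}

\begin{lem}\label{lem: bilinear}
There is $\eta_2 = \eta_2 (d, \delta) > 0$ such that, for $W \geqslant 2$ and any complex measures $\mathfrak{a}$, $\mathfrak{b}$ on $[-W, W]^d$,
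\[
\iint \exp \Big( \! - 2 i k \sum_v s_v \arctan (x_v + y_v) \Big) \nd \mathfrak{a} (x) \nd \mathfrak{b} (y) \ll W^{O(1)} k^{-\eta_2} q^d \| \mathfrak{a} \| \| \mathfrak{b} \| .
\]
\end{lem}

\begin{lem}\label{lem: generic}
There is $\eta_1 = \eta_1 (d, \delta) > 0$ such that $\ES^s \lle Z^{O(1)} k^{-\eta_1}$.
\end{lem}

Let us deduce Proposition \ref{prop: S}. If $M \leqslant \sqrt{k}/Z$, we use $|\kappa| \leqslant 1$, and Lemmas \ref{lem: trivial} (2) and \ref{lem: thin} give $\ES_M \lle k^{-\delta_1} + 1/Z$. If $M > \sqrt{k}/Z$, then by Lemma \ref{lem: trivial} (1) the number of non-generic $Q \in \ET_z$ is $\lle M^{d-1} \sqrt{k}/Z^2 \leqslant M^d/Z$. These contribute $\lle 1/Z$ by Lemma \ref{lem: trivial} (2), and Lemma \ref{lem: generic} handles the rest. In both cases
\[
\ES_M \lle k^{-\delta_1} + Z^{-1} + Z^{O(1)} k^{-\eta_1},
\]
and we take for $Z$ a sufficiently small power of $k$.

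\section{Lattice Point Counting: Proof of Lemmas \ref{lem: thin} and \ref{lem: pairs}}

For $z, w \in \Omega_Y$ and $\gamma \in \RM_2 (\BR)^d$, let $(A, B)$ be the coordinates of $g_w^{-1} \gamma g_z$, and define
\[
\| \gamma \|_{z,w} = \max \big\{ |A|, \sqrt{k} |B| \big\} .
\]
Let $\ell (z, w)$ be the minimum of this norm on $\RM_2(\SO) \smallsetminus \{0\}$, and let $\ell (z)$ be the minimum of $\| \cdot \|_{z,z}$ on $L \smallsetminus \{0\}$. The largest entry of $\gamma_v$ agrees with $|A_v| + |B_v|$ up to a factor $Y^{O(1)}$. In particular, $\ell (z, w), \ell (z) \gge 1$. Successive minima are understood as in Appendix \ref{app: minima}.

\subsection{Short Vectors}

\begin{lem}\label{lem: short}
For admissible $\sigma$ and $z \in \Omega_Y$,
\[
\int \frac {\nd \sigma (w)} {\ell (z, w)} \lle k^{-\delta_1}, \qquad \int \frac {\nd \sigma (w)} {\ell (w)} \lle k^{-\delta_1} .
\]
\end{lem}

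\begin{proof}
Put $X = k^{\delta_1}$, and suppose that $\gamma \in \RM_2(\SO)$ has $0 < \| \gamma \|_{z,w} \leqslant X$. Its entries are $\lle X$, so $\gamma$ lies in a fixed set of $\lle X^{4d}$ matrices. A non-zero entry has norm at least $1$ in absolute value, so all its conjugates are $\gge X^{1-d}$. It follows that
\[
\frac {|B_v|} {|A_v| + |B_v|} \lle \frac {X^d} {\sqrt{k}}
\]
for every $v$. Thus $\det \gamma$ is totally positive, and $\dist (\gamma z, w) \lle X^d/\sqrt{k}$ by \eqref{2eq: distance}.

A ball of this radius is covered by $\lle X^{2d^2}$ balls of radius $k^{-1/2}$. By \eqref{1eq: hypothesis},
\[
\sigma \{ w : \ell (z, w) \leqslant X \} \lle X^{4d + 2d^2} k^{-\delta} \leqslant 1/X ,
\]
which proves the first bound. The second is proved in the same way. Indeed, an element $Q \in L$ of totally positive determinant acts as the geodesic symmetry about a point $z_Q$, so that $\dist (w, z_Q) = \dist (Q w, w)/2$.
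\end{proof}

\subsection{Proof of Lemma \ref{lem: thin}}
Let $\ell_1 = \ell (z) \leqslant \ell_2 \leqslant \ell_3$ be the minima of $L$ for $\| \cdot \|_{z,z}$. The unit ball has volume $\asymp k^{-d}$, so $\ell_1 \ell_2 \ell_3 \asymp k$.

Let $Q_1$, $Q_2$ be $\bfF$-independent elements of norms $\ell_1$, $\ell_2$. Their commutator is integral, and it is non-zero because they have trace zero. By \eqref{2eq: product}, the coordinates of its conjugate by $g_z$ are $O (\ell_1 \ell_2 / \sqrt{k})$. Hence $\ell_1 \ell_2 \gge \sqrt{k}$.

Now $\ET_z$ is the set of non-zero vectors of norm at most $k^{\ve} M$. Lemma \ref{lem: minima} gives
\[
\# \ET_z \lle \bigg( \frac M {\ell_1} + \frac {M^2} {\ell_1 \ell_2} + \frac {M^3} {\ell_1 \ell_2 \ell_3} \bigg)^d \lle M^d \bigg( \frac 1 {\ell (z)} + \frac M {\sqrt{k}} \bigg) ,
\]
and we integrate with the help of Lemma \ref{lem: short}.

\subsection{Proof of Lemma \ref{lem: pairs}}
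We have $\sum_D \alpha_s(D)^2 = \iint \EuScript{N} (z, w) \nd \sigma (z) \nd \sigma (w)$, where $\EuScript{N} (z,w)$ counts the pairs $(Q, Q') \in \ET_z^s \times \ET_w^s$ with equal determinants. Let $(im, \beta)$ and $(im', \beta')$ be the coordinates of $g_z^{-1} Q g_z$ and $g_w^{-1} Q' g_w$. For such a pair,
\[
m_v - m_v' = \frac {|\beta_v|^2 - |\beta_v'|^2} {m_v + m_v'} \lle \frac {Z^2} {\sqrt{k}} .
\]
So $(Q, Q') \in L \oplus L$ has size $\lle Z^2$ for the norm
\[
\| (Q, Q') \| = \max \big\{ |m|/\sqrt{k}, \ \sqrt{k} |m - m'|, \ |\beta|, \ |\beta'| \big\} .
\]
The unit ball of this norm has volume $\asymp 1$, so its six minima have product $\asymp 1$. We compute them by means of an exterior square.

For $\gamma, \gamma' \in \RM_2 (\SO)$ define
\[
\gamma \wedge \gamma' = (\gamma^* \gamma' - \gamma'^* \gamma, \ \gamma' \gamma^* - \gamma \gamma'^*) \in L \oplus L .
\]
If $(A, B)$ and $(A', B')$ are the coordinates of $g_w^{-1} \gamma g_z$ and $g_w^{-1} \gamma' g_z$, then by \eqref{2eq: product} this pair has
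\begin{align*}
m & = 2 \, \mathrm{Im} (\bar{A} A' + \bar{B} B'), & \beta & = 2 (\bar{A} B' - \bar{A}' B), \\
m' & = 2 \, \mathrm{Im} (\bar{A} A' - \bar{B} B'), & \beta' & = 2 (A B' - A' B) .
\end{align*}
These formulae show that $\wedge$ identifies $\bigwedge^2 \RM_2 (\bfF)$ with $(L \oplus L) \otimes_{\SO} \bfF$, and that
\[
\| \gamma \wedge \gamma' \| \ll \| \gamma \|_{z,w} \| \gamma' \|_{z,w} / \sqrt{k} .
\]

Let $\ell_1 = \ell (z,w) \leqslant \ell_2 \leqslant \ell_3 \leqslant \ell_4$ be the minima of $\RM_2 (\SO)$ for $\| \cdot \|_{z,w}$, attained at independent $\gamma_1, \dots, \gamma_4$. Then $\ell_1 \ell_2 \ell_3 \ell_4 \asymp k$. The six vectors $\gamma_a \wedge \gamma_b$, $a < b$, are independent, of norms $\ll \ell_a \ell_b / \sqrt{k}$. The product of these six bounds is $\asymp 1$. Therefore the minima of $L \oplus L$ are $\asymp \ell_a \ell_b / \sqrt{k}$, in some order.

Complementary pairs $\{a, b\}$ give numbers with product $\asymp 1$, so only the smaller of the two matters in Lemma \ref{lem: minima} (2). We obtain
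\[
\EuScript{N} (z, w) \lle Z^{12 d} \bigg( \frac {\sqrt{k}} {\ell_1 \ell_2} \frac {\sqrt{k}} {\ell_1 \ell_3} \Big( \frac {\sqrt{k}} {\ell_1 \ell_4} + \frac {\sqrt{k}} {\ell_2 \ell_3} \Big) \bigg)^d \asymp Z^{12 d} \bigg( \frac {\sqrt{k}} {\ell_1^2} + \frac {\ell_4^2} {\sqrt{k}} \bigg)^d .
\]

To estimate $\ell_4$, consider the pairing
\[
\sum_v \mathrm{tr} (\gamma_v \gamma_v'^*) = 2 \sum_v \mathrm{Re} (A_v \bar{A}_v' - B_v \bar{B}_v') .
\]
The dual lattice is $\mathfrak{d}^{-1} \RM_2 (\SO)$, and the dual norm is $\asymp \max \{ |A|, |B|/\sqrt{k} \}$. The matrix $E = \mathrm{diag} (1, -1)$ satisfies $E g_w E = g_{-\bar{w}}$, and left multiplication by $E$ sends $(A, B)$ to $(\bar{B}, \bar{A})$. So the dual norm of $\gamma$ is $\asymp \| E \gamma \|_{z, -\bar{w}} / \sqrt{k}$, and Lemma \ref{lem: minima} (3) gives $\ell_4 \asymp \sqrt{k} / \ell (z, -\bar{w})$. Consequently
\[
\EuScript{N} (z, w) \lle Z^{12 d} k^{d/2} \bigg( \frac 1 {\ell (z, w)} + \frac 1 {\ell (z, -\bar{w})} \bigg) .
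\]
The image of $\sigma$ under $w \mapsto -\bar{w}$ is again admissible, so Lemma \ref{lem: short} completes the proof.

\section{Analysis of the Generic Part: Proof of Lemma \ref{lem: generic}}

In this section we assume Lemma \ref{lem: bilinear} and write $\alpha = \alpha_s$. On opening the square in \eqref{3eq: generic sum}, we get $k^d \ES^s = \sum_{r \in \SO} \EuScript{C} (r)$, with
\[
\EuScript{C} (r) = \sum_{\substack{t^2 + D = t'^2 + D' \\ t - t' = r}} a (t, D) \overline{a (t', D')} \exp \Big( i k \sum_v s_v (\theta_v' - \theta_v) \Big) .
\]
Here $|t|, |t'|, |r| \lle \sqrt{k}$. By Lemma \ref{lem: trivial} (1) and \eqref{3eq: m and D}, for any box $\mathfrak{B}$ with sides $X_v$,
\begin{equation}\label{5eq: box}
\sum_{\sqrt{D} \in \mathfrak{B}} \alpha (D) \lle \prod_v (1 + X_v) .
\end{equation}
Let $2 \leqslant T \leqslant k^{1/4}$. Call $r$ \emph{large} if $|r_v| > \sqrt{k}/T$ for all $v$, and \emph{small} otherwise.

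\subsection{Small Shifts}
The terms with $D = D'$ contribute $\lle k^{d/2} \sum \alpha (D)^2$. If $D \neq D'$, there are $O (k^{\ve})$ choices for $(t, t')$. Since $D' - D = r (t+t')$, a small $r$ forces $|D_v - D_v'| \lle k/T$, and hence $|\sqrt{D_v} - \sqrt{D_v'}| \lle \sqrt{k/T}$, for some $v$. Thus Lemma \ref{lem: pairs} and \eqref{5eq: box} give
\begin{equation}\label{5eq: small}
\sum_{r \text{ small}} |\EuScript{C} (r)| \lle k^d \big( Z^{O(1)} k^{-\delta_1} + T^{-1/2} \big) .
\end{equation}

\subsection{A Product Formula}
Let $r$ be large, and put
\[
x = \sqrt{D}/r, \qquad y = \sqrt{D'}/r, \qquad \text{so that} \quad |x|, |y| \lle T .
\]
The two equations in $\EuScript{C}(r)$ amount to
\begin{equation}\label{5eq: t}
t = r (y^2 - x^2 + 1)/2, \qquad t' = r (y^2 - x^2 - 1)/2,
\end{equation}
and these are integers exactly when $D' \equiv D - r^2 \, (\mathrm{mod}\, 2r)$.

The points $t_v + i \sqrt{D_v}$ and $t_v' + i \sqrt{D_v'}$ lie on one circle about the origin. Therefore
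\[
\tan \frac {\theta_v' - \theta_v} 2 = \frac {\cos \theta_v - \cos \theta_v'} {\sin \theta_v + \sin \theta_v'} = \frac {r_v} {\sqrt{D_v} + \sqrt{D_v'}} = \frac 1 {x_v + y_v} .
\]
Since $k$ is even, it follows that
\begin{equation}\label{5eq: product formula}
\exp \big( i k s_v (\theta_v' - \theta_v) \big) = \exp \big( \! - 2 i k s_v \arctan (x_v + y_v) \big) .
\end{equation}

\subsection{Large Shifts}
Divide the ranges of $x$ and $y$ into cubes of side $T^{-2}$. There are $\lle T^{6d}$ pairs of cubes, and on each pair the quantities \eqref{5eq: t} vary by $\lle \sqrt{k}/T$. In $a (t, D)$ and $a (t', D')$, replace $t$ and $t'$ by their values at the centers. By \eqref{3eq: bounds for a}, the error in one term is $\lle \alpha (D) \alpha (D') Z^6/T$, and it vanishes unless $|t|, |t'| \lle \sqrt{k}$. By Lemma \ref{lem: trivial}, the total error over all large $r$ is
\begin{equation}\label{5eq: freezing}
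\lle k^d Z^6 / T .
\end{equation}

Now fix $r$, a pair of cubes, and the class $c$ of $D$ modulo $2r$. The variables $D$ and $D'$ then run independently. By \eqref{5eq: product formula}, the resulting sum is a bilinear form as in Lemma \ref{lem: bilinear}, with $W \lle T$, $|\mathfrak{a}| \leqslant \mathfrak{a}_{r, c}$, and $|\mathfrak{b}| \leqslant \mathfrak{a}_{r, c - r^2}$. Here $\mathfrak{a}_{r,c}$ is the measure with mass $\alpha (D)$ at $\sqrt{D}/r$ for each $D \equiv c \, (\mathrm{mod}\, 2r)$. By Lemma \ref{lem: bilinear} and Cauchy--Schwarz in $c$, all these sums together are
\begin{equation}\label{5eq: after bilinear}
\lle T^{O(1)} k^{-\eta_2} q^d \sum_r \sum_{c \, (\mathrm{mod}\, 2r)} \| \mathfrak{a}_{r,c} \|^2 .
\end{equation}

If $\sqrt{D_1}/r$ and $\sqrt{D_2}/r$ lie in the same cell, where $D_1, D_2 \in \SO$, then $|\sqrt{D_1} - \sqrt{D_2}| \lle \sqrt{k}/q$. The number of our $r$ with $2r \mid D_1 - D_2$ is $\lle k^{d/2}$ if $D_1 = D_2$, and $O (k^{\ve})$ otherwise. So Lemma \ref{lem: pairs} and \eqref{5eq: box} give
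\[
\sum_r \sum_c \| \mathfrak{a}_{r,c} \|^2 \lle k^{d/2} \sum_D \alpha (D)^2 + k^{d/2} \bigg( \frac {\sqrt{k}} q \bigg)^d \lle Z^{O(1)} \frac {k^d} {q^d} ,
\]
because $q^d \asymp k^{\delta_1}$. Combining this with \eqref{5eq: small}, \eqref{5eq: freezing}, and \eqref{5eq: after bilinear}, we find
\[
\ES^s \lle Z^{O(1)} \big( k^{-\delta_1} + T^{-1/2} + T^{O(1)} k^{-\eta_2} \big) .
\]
Lemma \ref{lem: generic} follows when $T$ is a sufficiently small power of $k$.

\section{Estimate for the Bilinear Form: Proof of Lemma \ref{lem: bilinear}}

This section uses nothing from the preceding ones except Definition \ref{def: cells} and the inequality $0 < \nu \leqslant 1/4$. We write $g = \arctan$, and note that each derivative of $g$ is bounded on $\BR$. The letter $\eta$ denotes various positive constants depending only on $d$ and $\nu$.

\subsection{Normalization}
At the cost of a factor $O(W^{2d})$, we may suppose that each of $\mathfrak{a}$, $\mathfrak{b}$ is carried by a dyadic unit cube. Scale them so that $q^d \| \mathfrak{a} \|^2 = q^d \| \mathfrak{b} \|^2 = 1$. Each then has total variation at most $1$. For $K \geqslant 1$, the cells of mass greater than $K q^{-d}$ carry mass at most $1/K$ in all. We discard these cells, divide both measures by $K$, and take for $K$ a small power of $k$. It therefore suffices to prove the bound $W^{O(1)} k^{-\eta}$ under the assumption
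\begin{equation}\label{6eq: flat}
|\mathfrak{a}| (I), \ |\mathfrak{b}| (I) \leqslant q^{-d} = \mathrm{vol} (I) \quad \text{for every cell } I .
\end{equation}

Let $F(x)$ denote the integral over $y$. By H\"older's inequality, it is enough to show that
\begin{equation}\label{6eq: goal}
\int |F|^l \, \nd |\mathfrak{a}| \ll W^{O(1)} k^{-\eta}
\end{equation}
for some integer $l = l (d, \nu)$. For $\by = (y^{(1)}, \dots, y^{(l)})$ we write
\[
F(x)^l = \int \exp \Big( i \sum_v \Phi_{\by, v} (x_v) \Big) \nd \mathfrak{b}^{\otimes l} (\by), \qquad \Phi_{\by, v} (x_v) = - 2 k s_v \sum_{a=1}^{l} g \big( x_v + y_v^{(a)} \big) .
\]

\subsection{Taylor Coefficients at Several Scales}
Put
\[
c = \nu/10, \qquad u_j = (1-c)^j \nu / 2 .
\]
Choose positive integers $l$, $R$, $P$, in this order, such that
\[
\nu (l-1) \geqslant 2d/\nu + 2, \qquad l u_R \leqslant 1/2, \qquad P u_R \geqslant 1 .
\]
In particular $P \geqslant l$. For $0 \leqslant j \leqslant R$, let $\Delta_j \asymp k^{-u_j}$ be a power of $2$. Then $1/q < \Delta_0 < \dots < \Delta_R < 1$. A \emph{cube of level $j$} is a dyadic cube of side $\Delta_j$ inside the unit cube which carries $\mathfrak{a}$. For such a cube $I$, with center $x^I$, define $\tau_I (\by) \in \BR^{dP}$ by
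\[
\tau_I (\by)_{v, p} = \Delta_j^p \, \Phi_{\by, v}^{(p)} (x_v^I) / p!, \qquad 1 \leqslant v \leqslant d, \quad 1 \leqslant p \leqslant P .
\]
Since $k \Delta_j^P \ll 1$, for $x = x^I + \Delta_j \xi \in I$ we have
\begin{equation}\label{6eq: Taylor}
\Phi_{\by, v} (x_v) = \Phi_{\by, v} (x_v^I) + \sum_p \tau_I (\by)_{v,p} \, \xi_v^p + O (\Delta_R) .
\end{equation}

Fix a cube $I_R$ of level $R$. Until the last step, all cubes are contained in $I_R$. Attach to $\by$ the point $w = (x_1^{I_R} + y_1^{(a)})_{a \leqslant l} \in \BR^l$. It ranges over a unit cube on which $|w| \ll W$. By \eqref{6eq: flat}, for any Borel set $S \subset \BR^l$,
\begin{equation}\label{6eq: neighborhood}
|\mathfrak{b}|^{\otimes l} \{ \by : w \in S \} \leqslant \mathrm{vol} \big( S + [-1/q, 1/q]^l \big) .
\end{equation}
Consider the rational map and its Jacobian
\[
\Psi (w) = \Big( \sum_a g^{(p)} (w_a) \Big)_{1 \leqslant p \leqslant l}, \qquad J (w) = \det \big( g^{(p+1)} (w_a) \big)_{1 \leqslant p, a \leqslant l} .
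\]
Both are Lipschitz on $\BR^l$. The functions $g^{(p+1)}$ have poles of distinct orders at $i$, so they are linearly independent. Hence $J(w) \prod_a (1+w_a^2)^{l+1}$ is a non-zero polynomial depending only on $l$. Let $\EuScript{E}$ be the set of $\by$ with $|J(w)| \leqslant q^{-1/2}$. By \eqref{6eq: neighborhood} and Lemma \ref{lem: polynomial} (2),
\begin{equation}\label{6eq: E}
|\mathfrak{b}|^{\otimes l} (\EuScript{E}) \ll W^{O(1)} k^{-\eta} .
\end{equation}

Let $\fm$ be the restriction of $|\mathfrak{b}|^{\otimes l}$ to the complement of $\EuScript{E}$. Its mass is at most $1$. With the maximum norm on $\BR^{dP}$, define
\[
\omega_I (\by, h) = \fm \big\{ \by' : |\tau_I (\by') - \tau_I (\by)| \leqslant h \big\} .
\]

\begin{lem}\label{lem: scales}
{\rm (1)} If $I$ has level $0$ and $\lambda > 0$, then
\[
\fm \{ \by : \omega_I (\by, k^c) \leqslant \lambda \} \ll \lambda k^{2d/\nu} .
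\]

{\rm (2)} For all $\by$ we have $\omega_{I_R} (\by, k^c) \ll k^{-2d/\nu - 2}$.

{\rm (3)} If $I \subset I'$ have levels $j-1$ and $j$, then $\omega_I (\by, k^c) \leqslant \omega_{I'} (\by, k^{3c})$.
\end{lem}

\begin{proof}
(1) The coordinate $\tau_I (\by)_{v,p}$ is $O (k \Delta_0^p)$. This is always $O(k)$, and it is $O(1)$ for $p \geqslant 2/\nu$. So the image of $\tau_I$ is covered by $O (k^{2d/\nu})$ unit cubes. If one of them contains $\tau_I (\by)$ with $\omega_I (\by, k^c) \leqslant \lambda$, its preimage has $\fm$-measure at most $\lambda$.

(2) Let $w'$ correspond to a point $\by' \notin \EuScript{E}$ counted by $\omega_{I_R} (\by, k^c)$. Then
\[
|\Psi (w') - \Psi (w)| \ll k^{c-1} \Delta_R^{-l} \ll k^{c - 1/2} \ll 1/q .
\]
On the $1/q$-neighborhood of the set of these $w'$, we still have $|\Psi - \Psi (w)| \ll 1/q$ and $|J| \gg q^{-1/2}$. By B\'ezout's theorem, any point has $O(1)$ preimages under $\Psi$ at which $J \neq 0$. By a change of variables, the neighborhood has volume $\ll q^{1/2 - l}$. Now use \eqref{6eq: neighborhood} and the choice of $l$.

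(3) Suppose that $|\tau_I (\by') - \tau_I (\by)| \leqslant k^c$, and let $G = \Phi_{\by', v} - \Phi_{\by, v}$. As $\Delta_{j-1}^{1-c} \asymp \Delta_j$, for $1 \leqslant p \leqslant P$ we have
\[
G^{(p)} (x_v^I) \ll \min \big\{ k^c \Delta_{j-1}^{-p}, \, k \big\} \leqslant \big( k^c \Delta_{j-1}^{-p} \big)^{1-c} k^c \ll k^{2c} \Delta_j^{-p} .
\]
Also $G^{(P+1)} \ll k \ll \Delta_j^{-P-1}$ everywhere. The two centers are at most $\Delta_j$ apart, so Taylor's formula gives $G^{(p)} (x_v^{I'}) \ll k^{2c} \Delta_j^{-p}$. Hence $|\tau_{I'} (\by') - \tau_{I'} (\by)| \leqslant k^{3c}$ for large $k$.
\end{proof}

\subsection{Selection of a Scale}
Let $I$ have level at least $1$. Say that $\by$ is \emph{good for $I$} if
\begin{equation}\label{6eq: good}
\omega_I (\by, k^c) \leqslant k^{-1/R} \, \omega_I (\by, k^{3c}) .
\end{equation}
Given $x \in I_R$, let $I_0 \subset I_1 \subset \dots \subset I_R$ be the cubes containing it. If $\by$ is good for none of $I_1, \dots, I_R$, then Lemma \ref{lem: scales} (3) gives
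\[
\omega_{I_{j-1}} (\by, k^c) \leqslant k^{1/R} \omega_{I_j} (\by, k^c), \qquad 1 \leqslant j \leqslant R .
\]
So $\omega_{I_0} (\by, k^c) \ll k^{-2d/\nu - 1}$ by part (2). By part (1), these $\by$ have $\fm$-measure $O (1/k)$.

Let $\EuScript{G} (I)$ be the set of $\by \notin \EuScript{E}$ which are good for $I$, but not for any cube of higher level containing $I$. This set depends on $I$ alone, and not on $x \in I$. Let $F_I (x)$ be the part of the integral for $F(x)^l$ taken over $\EuScript{G}(I)$. In view of \eqref{6eq: E}, we have shown that
\begin{equation}\label{6eq: decomposition}
F(x)^l = \sum_{j=1}^{R} F_{I_j} (x) + O \big( W^{O(1)} k^{-\eta} \big) .
\end{equation}

\subsection{Cancellation at a Good Scale}
Let $I$ have level $j \geqslant 1$. Tile $\BR^{dP}$ by boxes $C$ with all sides $k^{3c}$. Write $\tau_C$ for the center of $C$, and $3C$ for the concentric box of three times the side. Put $\fm_C = \fm (\tau_I^{-1} (C))$, and define $\fm_{3C}$ likewise. Then $\sum_C \fm_{3C} \leqslant 3^{dP}$.

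Split $\EuScript{G}(I)$ according to the box containing $\tau_I (\by)$, insert \eqref{6eq: Taylor}, and take the phase with coefficients $\tau_C$ out of each integral. For $x = x^I + \Delta_j \xi$, this gives
\[
|F_I (x)| \leqslant \sum_C |\varphi_C (\xi)| + O (\Delta_R),
\]
where
\[
\varphi_C (\xi) = \int_{\EuScript{G}(I) \cap \tau_I^{-1} (C)} \exp \Big( i \sum_{v, p} (\tau_I (\by) - \tau_C)_{v,p} \, \xi_v^p \Big) \chi (\by) \, \nd \fm (\by)
\]
and $\chi (\by)$ has modulus $1$ and is independent of $\xi$.

The function $\varphi_C$ has Lipschitz constant $O (k^{3c} \fm_C)$. In the variable $\xi$, a cell has side $1/ q \Delta_j \ll k^{-5c}$. So \eqref{6eq: flat} allows us to replace $|\mathfrak{a}|$ by Lebesgue measure:
\[
\int_I |\varphi_C| \, \nd |\mathfrak{a}| \leqslant \mathrm{vol} (I) \bigg( \int_{|\xi| \leqslant 1/2} |\varphi_C (\xi)| \, \nd \xi + O \big( k^{-2c} \fm_C \big) \bigg) .
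\]

Next expand $|\varphi_C|^2$ as an integral over pairs $(\by, \by')$. If $|\tau_I (\by) - \tau_I (\by')| > k^c$, the $\xi$-integral is $O (k^{-c/P})$ by Lemma \ref{lem: polynomial} (1). For each $\by$, the remaining $\by'$ have measure at most $k^{-1/R} \fm_{3C}$ by \eqref{6eq: good}. Hence
\[
\int_{|\xi| \leqslant 1/2} |\varphi_C (\xi)|^2 \, \nd \xi \ll \big( k^{-c/P} + k^{-1/R} \big) \fm_{3C}^2 .
\]
By Cauchy--Schwarz and summation over $C$, we conclude that
\[
\int_I |F_I| \, \nd |\mathfrak{a}| \ll k^{-\eta} \, \mathrm{vol} (I) .
\]
Finally, sum this over the cubes $I \subset I_R$ of each level, and then over all $I_R$. Together with \eqref{6eq: decomposition}, this proves \eqref{6eq: goal}. The proof of Lemma \ref{lem: bilinear}, and with it that of Theorem \ref{thm: main}, is complete.

\appendix

\section{Successive Minima over $\SO$}\label{app: minima}

Let $\Lambda$ be a fixed free $\SO$-module of rank $n$, and write $\Lambda \otimes_{\BZ} \BR = \bigoplus_v V_v$. Fix a Lebesgue measure on this space. Consider a norm which is the maximum of norms on the $V_v$, with unit ball $\mathfrak{B}$. The $j$-th \emph{minimum} $\ell_j$ is the least $\ell$ such that $\Lambda \cap \ell \mathfrak{B}$ contains $j$ vectors independent over $\bfF$.

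\begin{lem}\label{lem: minima}
The following hold, with constants independent of the norm.

{\rm (1)} $(\ell_1 \cdots \ell_n)^d \, \mathrm{vol} (\mathfrak{B}) \asymp 1$.

{\rm (2)} $\# (\Lambda \cap X \mathfrak{B}) \ll \prod_j \max \{ 1, X/\ell_j \}^d$ for all $X > 0$.

{\rm (3)} The shortest non-zero vector of the dual lattice has dual norm $\asymp 1/\ell_n$.
\end{lem}

\begin{proof}
Multiplication by the members of a $\BZ$-basis of $\SO$ changes the norm by a bounded factor. So the ordinary successive minima with indices $(j-1)d + 1, \dots, jd$ are all $\asymp \ell_j$. The assertions are now Minkowski's second theorem, the standard bound for lattice points in terms of successive minima \cite{Henk}, and Mahler's transference theorem. For the first and the last, see \cite[Chapter VIII]{Cassels}.
\end{proof}

\section{Polynomial Phases}

The following two estimates are contained in \cite[Propositions 2.1, 2.2]{SW}. The second is uniform in the position of the cube because a translation does not alter the coefficients of top degree.

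\begin{lem}\label{lem: polynomial}
{\rm (1)} For real $\tau_1, \dots, \tau_P$, not all zero,
\[
\int_{-1/2}^{1/2} \exp \Big( i \sum_{p=1}^{P} \tau_p \xi^p \Big) \nd \xi \ll_P \big( \max_p |\tau_p| \big)^{-1/P} .
\]

{\rm (2)} Let $G$ be a real polynomial of degree $n \geqslant 1$ on $\BR^l$. In any unit cube, the set where $|G| \leqslant \lambda$ has volume $O_G (\lambda^{1/n})$.
\end{lem}

\end{document}
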